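\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Leb}{\mathrm{m}_2}
\renewcommand{\phi}{\varphi}
\let\Re\relax
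\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\I}{I}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\CT}{C}

\title{A short solution of the Pólya-Tchebotarev problem\\ with semiclassical external fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alves and Silva proved that, in a semiclassical external field, the equilibrium energy attains its maximum over the contours that make prescribed connections among finitely many points and sectors at infinity. They also described the extremal measure through a rational quadratic differential.

We give a short and self-contained proof of their full theorem. Its starting point is that almost minimizing measures on a maximizing sequence of contours accumulate at a critical measure. This makes it unnecessary to enlarge the class of contours, to prove semicontinuity of the energy in the Hausdorff metric, or to differentiate the energy of a set.
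\end{abstract}

\tableofcontents

\section{Introduction}

Among all continua that contain a given finite subset of the plane, there is one of least logarithmic capacity, and it is made of trajectories of a quadratic differential. This is the answer, due to Lavrentieff and Gr\"otzsch, to the Pólya-Tchebotarev problem. Stahl \cite{Stahl} found that extremal sets of this kind attract the zeros of non-hermitian orthogonal polynomials. Gonchar and Rakhmanov \cite{GR} extended his theory to varying weights, assuming the existence of a contour with a certain symmetry, the S-property. The natural candidate for such a contour is a solution of the max-min problem
\[
\sup_{\Gamma\in\Tcal}\ \inf_{\supp\mu\subset\Gamma}\left(\iint\log\frac1{|x-y|}\,\dd\mu(x)\,\dd\mu(y)+2\int\phi\,\dd\mu\right),
\]
where $\Tcal$ is a class of contours, $\phi$ is an external field and $\mu$ is a probability measure.

A general method for such problems was developed by Kamvissis and Rakhmanov \cite{KR} and by Rakhmanov \cite{Rak}. It was adapted to polynomial fields by Kuijlaars and Silva \cite{KS}, to Riemann surfaces by Bertola, Groot and Kuijlaars \cite{BGK}, and to semiclassical fields with fixed points by Alves and Silva \cite{AS}. For polynomial fields there is also an approach of Bertola \cite{Ber}, by deformation of algebraic curves.

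In \cite{KS,AS} the method runs as follows. One takes the Hausdorff closure of a subclass of $\Tcal$ and finds a maximizer there, using Rakhmanov's semicontinuity theorem \cite[Theorem~3.2]{Rak}. (See \cite{KK} for recent continuity results without external field.) One then differentiates the energy of this possibly irregular set, and concludes that its equilibrium measure is critical in the sense of Martínez-Finkelshtein and Rakhmanov \cite{MFR}. A chain of approximations by Schiffer variations, followed by the theory of quadratic differentials, describes this measure. Finally a contour is rebuilt from it.

Here we prove the main theorem of \cite{AS} without ever producing a maximizer outside $\Tcal$. We take a limit of measures only, and one convexity inequality shows that the limit exists, is critical, and has a potential that is large where the contours accumulate. Besides textbook analysis (Weyl's lemma, the Sobolev embedding, basic facts on superharmonic functions and weak convergence), the only result we quote is the positivity of the logarithmic energy. Even the existence of equilibrium measures and the Euler-Lagrange conditions are not needed as input.

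\section{Statement of results}

We first fix the setting, which is that of \cite{AS}. We write $D_r(a)$ for the open disc of center $a$ and radius $r$, $D_r=D_r(0)$, and $\Leb$ for the area measure.

\subsection{Notions from potential theory}

The external field is
\[
\phi=\Re\Phi,\qquad \Phi(z)=\frac{P(z)}{Q(z)}+\sum_{j=1}^{n_L}\rho_j\log(z-w_j),\qquad Q(z)=\prod_{j=1}^{n_Q}(z-z_j)^{m_j}.
\]
Here $P$ and $Q$ are coprime polynomials with $N=\deg P-\deg Q\geq1$, the $m_j$ are positive integers, the $\rho_j$ are real and nonzero, and the points $z_j,w_j$ are all distinct. These points form the set $\Zcal$, and $\phi$ is harmonic in $\Omega=\C\setminus\Zcal$.

For a closed set $F\subset\C$, let $\Mcal_1^\phi(F)$ consist of the probability measures $\nu$ on $F$ for which $\log(1+|x|)$ and $\phi$ are integrable and $\I(\nu)=\iint\log\frac1{|x-y|}\,\dd\nu(x)\,\dd\nu(y)$ is finite. Put
\[
\I^\phi(\nu)=\I(\nu)+2\int\phi\,\dd\nu,\qquad \I^\phi(F)=\inf_{\nu\in\Mcal_1^\phi(F)}\I^\phi(\nu),\qquad \CT^\nu(z)=\int\frac{\dd\nu(x)}{x-z}.
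\]
A measure attaining the infimum is an \emph{equilibrium measure} of $F$.

As in \cite{HK}, we compute energies on the Riemann sphere, where weak limits always exist along subsequences. Let
\[
k(x,y)=\log\frac{\sqrt{1+|x|^2}\sqrt{1+|y|^2}}{|x-y|},\qquad \langle\mu,\nu\rangle=\iint k\,\dd\mu\,\dd\nu,\qquad \psi(z)=\phi(z)-\tfrac12\log(1+|z|^2).
\]
The kernel satisfies $k(x,y)\geq\log^+\frac1{|x-y|}$ and extends to a continuous function $\overline\C\times\overline\C\to[0,+\infty]$, infinite on the diagonal. Let $\Ecal$ be the set of probability measures $\nu$ on $\overline\C$ with $\langle\nu,\nu\rangle<\infty$. They have no atoms, so they are also probability measures on $\C$. We have $\Mcal_1^\phi(\C)\subset\Ecal$ and
\begin{equation}\label{eq:sphere}
\I^\phi(\nu)=\langle\nu,\nu\rangle+2\int\psi\,\dd\nu,\qquad \nu\in\Mcal_1^\phi(\C).
\end{equation}

A compactly supported signed measure of total mass zero, whose positive and negative parts have finite logarithmic energy, has nonnegative logarithmic energy \cite[Lemma~I.1.8]{ST}. It follows that for $\mu,\nu\in\Ecal$ the number $\langle\mu,\nu\rangle$ is finite, and
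\begin{equation}\label{eq:norm}
\|\mu-\nu\|^2:=\langle\mu-\nu,\mu-\nu\rangle\geq0,\qquad \left|\int f\,\dd(\mu-\nu)\right|\leq K_f\|\mu-\nu\|
\end{equation}
for every real $f\in C_c^\infty(\C)$, with $K_f$ depending only on $f$. Indeed, if the supports are compact in $\C$, then $\|\mu-\nu\|^2=\I(\mu-\nu)$. The second inequality is then the Cauchy-Schwarz inequality, since $f$ is the logarithmic potential of the measure $-\frac1{2\pi}\Delta f\,\dd\Leb$, which has mass zero. In general, restrict the measures to $D_r$, normalize them, and use monotone convergence as $r\to\infty$.

By \eqref{eq:norm}, for measures in $\Ecal$,
\begin{equation}\label{eq:weak}
\mu_n\to\mu\ \text{ weakly and }\ \|\nu_n-\mu_n\|\to0\qquad\Longrightarrow\qquad\nu_n\to\mu\ \text{ weakly}.
\end{equation}

\subsection{Admissible contours}

Let $\alpha$ be the leading coefficient of $P$. The admissible sectors are
\[
S_j=\left\{z;\ |\arg z-\theta_j|<\frac\pi{2N}\right\},\qquad \theta_j=\frac{2\pi(j-1)-\arg\alpha}N,\qquad 1\leq j\leq N,
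\]
and $\Theta=\{\theta_1,\dots,\theta_N\}$. Let $\Ccal\subset\Omega$ be a finite, possibly empty, set of \emph{fixed points}. A set \emph{reaches} $c\in\Ccal$ if it contains $c$. It \emph{reaches} $\theta_j$ if, for some $\epsilon>0$ and all large $r$, it contains a point $z$ with $|z|=r$ and $|\arg z-\theta_j|<\frac\pi{2N}-\epsilon$.

The required connections are recorded by a nonempty family $\Bcal$ of pairwise disjoint subsets of $\Ccal\sqcup\Theta$, called \emph{blocks}. Each block has at least two elements, and each fixed point lies in a block.

\begin{definition}\label{def:T}
The class $\Tcal$ consists of the closed sets $\Gamma\subset\C$ such that:
\begin{enumerate}[(i)]
\item $\Gamma$ is a finite union of piecewise smooth, possibly unbounded, Jordan arcs, and $\phi(z)-\log|z|\to+\infty$ as $z\to\infty$ in $\Gamma$;
\item for each block, some component of $\Gamma$ reaches all of its elements;
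\item $\Gamma\cap S_j$ is bounded if $\theta_j$ lies in no block;
\item $\Gamma$ has at most $|\Bcal|$ components, and each contains a contour reaching two elements of $\Ccal\sqcup\Theta$.
\end{enumerate}
\end{definition}

Every class in \cite[Definition~2.2]{AS} is of this form. In the notation used there, the blocks of an admissible triple $(\Pcal(\Ccal),\Psi,\Pcal(\Theta))$ are the sets $A\cup\Psi(A)$ with $A\in\Pcal(\Ccal)$, together with the members of $\Pcal_0(\Theta)\setminus\Pcal_\Psi$. We shall not need the non-crossing conditions imposed there.

\subsection{The main theorem}

For a rational function $R$, a \emph{trajectory} of $-R(z)\,\dd z^2$ is a maximal curve that avoids the zeros and poles of $R$ and along which $-R(z)\,\dd z^2>0$. It is \emph{critical} if each of its two ends is a zero or a simple pole of $R$, and in that case we include the endpoints.

\begin{theorem}[{Alves and Silva \cite[Theorem~2.5]{AS}}]\label{thm:main}
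The supremum
\[
E=\sup_{\Gamma\in\Tcal}\I^\phi(\Gamma)
\]
is finite. It is attained at a contour $\Gamma_0\in\Tcal$ which has a unique equilibrium measure $\mu_0$, and for which the following hold.
\begin{enumerate}[(1)]
\item The contour $\Gamma_0$ consists of finitely many analytic arcs.
\item The function $R=(\CT^{\mu_0}+\Phi')^2$ extends from $\C\setminus\supp\mu_0$ to a rational function. It has a double pole at each $w_j$ and a pole of order $2m_j+2$ at each $z_j$. Its other poles in $\C$ are simple and lie in $\Ccal$.
\item The support of $\mu_0$ is a finite union of critical trajectories of $-R(z)\,\dd z^2$. It contains the simple poles of $R$ and no other pole. The measure $\mu_0$ is absolutely continuous with respect to arc length, and on its support
\[
\dd\mu_0(s)=\frac1{\pi\ii}R_+(s)^{1/2}\,\dd s,
\]
where $R_+^{1/2}$ is the boundary value of $\CT^{\mu_0}+\Phi'$ from the left of the oriented arc.
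\end{enumerate}
\end{theorem}

\subsection{Strategy}

Take contours $\Gamma_n$ with $\I^\phi(\Gamma_n)\to E$, and measures $\mu_n$ of almost least energy on them. A subsequence of $(\mu_n)$ converges to some $\mu_0\in\Ecal$. This measure is critical, for otherwise a small deformation of $\Gamma_n$ would have energy greater than $E$. We normalize the total potential $u$ of $\mu_0$ so that
\[
\I^\phi(\nu)=E+\|\nu-\mu_0\|^2+2\int u\,\dd\nu .
\]
Then any admissible contour in the set $\Lambda=\{u\geq0\}\cup\Zcal$ solves the problem. Such a contour exists because the $\Gamma_n$ accumulate only in $\Lambda$, and because criticality makes the local shape of $\Lambda$ explicit.

Several ingredients are borrowed. The comparison of measures in Proposition~\ref{prop:critical} adapts an argument of \cite{Rak} and \cite[Section~4]{KS}, where it is applied to one fixed set. Running it along a maximizing sequence is in the spirit of Ekeland's principle \cite{Eke}. Keeping contours out of the directions where $\phi\to-\infty$, and building $\Gamma_0$ in a superlevel set of $u$, are ideas of \cite{KS}. The description of critical measures is due to \cite{MFR,KS,AS}. We derive it by the Hopf differential argument from the theory of harmonic maps \cite{Sch}; related local studies are \cite{BBB,Rod}.

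\subsection{Organization of the paper}

Section~\ref{sec:critical} describes critical measures. Section~\ref{sec:solution} produces $\mu_0$ and $\Gamma_0$ and proves Theorem~\ref{thm:main}.

\section{Critical measures}\label{sec:critical}

Let $\Hcal$ be the space of complex-valued $C^\infty$ functions with compact support in $\Omega\setminus\Ccal$. For $h\in\Hcal$ and $\nu\in\Ecal$, set
\[
\D_h(\nu)=2\int\Phi'h\,\dd\nu-\iint\frac{h(x)-h(y)}{x-y}\,\dd\nu(x)\,\dd\nu(y).
\]
Both integrands are bounded and continuous, apart from the diagonal in the second case, which is a null set for $\nu\times\nu$. Hence $\D_h$ is bounded on $\Ecal$, and $\D_h(\nu_n)\to\D_h(\nu)$ whenever $\nu_n\to\nu$ weakly within $\Ecal$.

\begin{definition}
A measure $\mu\in\Ecal$ is \emph{critical} if $\D_h(\mu)=0$ for all $h\in\Hcal$.
\end{definition}

Throughout this section $\mu$ is critical, $\ell$ is a real constant, and
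\begin{equation}\label{eq:u}
u(z)=\int k(x,z)\,\dd\mu(x)+\psi(z)-\ell=\int\log\frac{\sqrt{1+|x|^2}}{|x-z|}\,\dd\mu(x)+\phi(z)-\ell .
\end{equation}
The function $u$ is superharmonic in $\Omega$, where $\Delta u=-2\pi\mu$ and $2\partial_zu=\CT^\mu+\Phi'$ as distributions.

\subsection{The algebraic equation}

\begin{lemma}\label{lem:R}
The function $(\CT^\mu+\Phi')^2$ agrees $\Leb$-almost everywhere with a rational function $R$. The poles of $R$ in $\Omega$ are simple and lie in $\Ccal$. Each point of $\Zcal$ is a pole of order at least two, and $R$ does not vanish at $\infty$.
\end{lemma}

\begin{proof}
For compact $F\subset\C$ we have the elementary bound
\[
\int_F\frac{\dd\Leb(z)}{|x-z||y-z|}\leq K_F\left(1+\log^+\frac1{|x-y|}\right),\qquad x,y\in\C .
\]
The right-hand side is $\mu\times\mu$-integrable. Thus $\CT^\mu\in L^2_{\rm loc}(\C)$, and Fubini's theorem applies below. Let $R=(\CT^\mu+\Phi')^2$ and $h\in\Hcal$. Use the identity
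\[
\frac1{(x-z)(y-z)}=-\frac1{x-y}\left(\frac1{x-z}-\frac1{y-z}\right)
\]
and the Cauchy-Pompeiu formula $g(x)=\frac1\pi\int\frac{\partial_{\bar z}g(z)}{x-z}\,\dd\Leb(z)$ for $g=h$ and $g=\Phi'h$. Since the holomorphic term $(\Phi')^2$ contributes nothing, we get
\[
\frac1\pi\int R\,\partial_{\bar z}h\,\dd\Leb=-\iint\frac{h(x)-h(y)}{x-y}\,\dd\mu(x)\,\dd\mu(y)+2\int\Phi'h\,\dd\mu=\D_h(\mu)=0 .
\]
By Weyl's lemma, $R$ is holomorphic in $\Omega\setminus\Ccal$ after a change on a null set.

The mean of $z\mapsto1/|x-z|$ over any disc of radius $r$ is at most $2/r$, and so the same is true of $|\CT^\mu|$. As $|R|^{1/2}$ is subharmonic,
\[
|R(z)|^{1/2}\leq\frac2r+\sup_{D_r(z)}|\Phi'|\qquad\text{whenever }\overline{D_r(z)}\subset\Omega\setminus\Ccal .
\]
Taking $r=|z-p|/2$ near $p\in\Zcal\cup\Ccal$, and $r=|z|/2$ near $\infty$, we see that $R$ has no essential singularity. So $R$ is rational.

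Since $\CT^\mu\in L^2_{\rm loc}(\C)$, the function $|R|$ is integrable near a point of $\C$ exactly when $|\Phi'|^2$ is. This gives the claims on the finite poles. Finally, $|\Phi'|$ is bounded away from zero near $\infty$, because $N\geq1$. If $R(\infty)=0$, the same would hold almost everywhere for $|\CT^\mu|$, contrary to the bound $2/r$ on its means.
\end{proof}

\subsection{The potential and the support}

Let $a\in\Omega$, and let $q-2\geq-1$ be the order of vanishing of $R$ at $a$. Termwise integration gives $\int_a^z\sqrt{R(s)}\,\dd s=(z-a)^{q/2}g(z)$, with $g$ holomorphic and $g(a)\neq0$. So $\tau=(z-a)g(z)^{2/q}$ is a conformal coordinate at $a$, and
\[
R(z)\,\dd z^2=\dd\zeta^2,\qquad \zeta=\xi+\ii\eta=\tau^{q/2}.
\]
The function $\zeta$ is defined up to sign. In a disc $|\tau|<\epsilon$, the set $\{\xi=0\}$ consists of $q$ radii.

\begin{lemma}\label{lem:local}
The function $u$ is finite and continuous in $\Omega$. For $a\in\Omega$ and small $\epsilon$,
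\begin{equation}\label{eq:local}
|u-u(a)|=|\Re\tau^{q/2}|\qquad\text{for }|\tau|<\epsilon .
\end{equation}
In this disc, $\supp\mu$ is the union of those radii of $\{\xi=0\}$ that have $u<u(a)$ on both sides, and on them
\begin{equation}\label{eq:density}
\dd\mu(s)=\frac1\pi|R(s)|^{1/2}\,|\dd s|=\frac1{\pi\ii}R_+(s)^{1/2}\,\dd s .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:R}, $|\nabla u|=|R|^{1/2}\in L^3_{\rm loc}(\Omega)$. By the Sobolev embedding, $u$ agrees almost everywhere with a continuous function. It agrees with it everywhere, since a superharmonic function is the limit of its means over shrinking discs.

The $q$ radii cut the disc into $q$ sectors, and a branch of $\zeta$ maps each of them conformally onto a half-disc in $\{\xi>0\}$. There the equation $(2\partial_zu)^2=R$ reads $(u_\xi-\ii u_\eta)^2=1$. Hence $u_\eta=0$ and $u_\xi=\pm1$ almost everywhere. So $u$ depends on $\xi$ alone, and it is concave in $\xi$ because it is superharmonic. Its slope therefore changes at most once. After decreasing $\epsilon$ we have $u=u(a)\pm\xi$, with one sign on each sector. This proves \eqref{eq:local} and shows that $\mu$ does not charge the open sectors.

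Orient one of the radii, and near a point of it other than $a$ choose the branch of $\zeta$ for which $\eta$ increases along it. Near that point $u-u(a)$ is one of $\xi$, $-\xi$, $|\xi|$, $-|\xi|$. The first two are harmonic and the third is not superharmonic. In the last case $\mu=-\frac1{2\pi}\Delta u$ is the measure $\frac1\pi\dd\eta$ on the radius. On its left we then have $\xi<0$ and $u=u(a)+\Re\zeta$, so that $R_+^{1/2}\,\dd s=\dd\zeta=\ii\,\dd\eta$. As $\mu(\{a\})=0$, this completes the proof.
\end{proof}

\begin{proposition}\label{prop:support}
The support of $\mu$ is a compact subset of $\Omega$, and it is a finite union of critical or closed trajectories of $-R(z)\,\dd z^2$. It contains every simple pole of $R$ in $\C$. The poles of $R$ at $w_j$ and $z_j$ have orders $2$ and $2m_j+2$.
\end{proposition}

\begin{proof}
Let $p\in\Zcal\cup\{\infty\}$, and let $a\neq p$ be a point of $\supp\mu$ close to $p$. Put $r=|a-p|/2$ if $p$ is finite and $r=|a|/2$ otherwise. By Lemma~\ref{lem:R}, $R$ is holomorphic in $D_r(a)$ and satisfies $|R|^{1/2}\geq\kappa/r$ there, with $\kappa>0$ independent of $a$.

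By Lemma~\ref{lem:local} with $q=2$, the set $\supp\mu\cap D_r(a)$ is a one-dimensional manifold without boundary, relatively closed in $D_r(a)$. No component of it is compact, since $\Im\int\sqrt R\,\dd z$ is single-valued in $D_r(a)$ and strictly monotone along each component. So the component through $a$ has length at least $r$, and \eqref{eq:density} gives $\mu(D_r(a))\geq\kappa/\pi$. This is impossible for $a$ close enough to $p$, because $\mu(\{p\})=0$. Hence $\mu$ vanishes in a neighborhood of $p$.

The support is thus compact in $\Omega$, and it is covered by finitely many of the discs of Lemma~\ref{lem:local}. So it is a finite graph. Near each of its points that is not a zero or a pole of $R$, it coincides with the trajectory through that point. Removing the zeros and simple poles therefore leaves finitely many trajectories, each of which is closed or has both ends at removed points.

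Off the support $\CT^\mu$ is holomorphic. There the poles of $R$ are those of $\Phi'$, with twice the order, which gives the remaining claims.
\end{proof}

\section{Solving the max-min problem}\label{sec:solution}

\subsection{A priori bounds}

Fix $\delta_0>0$ such that $2\delta_0$ is smaller than the distance between any two fixed points. By Definition~\ref{def:T}(iv), every component of an admissible contour has diameter greater than $2\delta_0$. This lets us put a test measure near any point of the contour, by the projection argument familiar from lower bounds for the capacity of a continuum \cite[Section~5.3]{Ran}.

\begin{lemma}\label{lem:test}
Let $a\in\Gamma\in\Tcal$ and $0<\delta\leq\delta_0$, with $\overline{D_\delta(a)}\subset\Omega$. There is $\sigma\in\Mcal_1^\phi(\Gamma)$, supported in $\overline{D_\delta(a)}$, such that
\begin{equation}\label{eq:test}
\I^\phi(\sigma)\leq\frac3{\sqrt\delta}+2\sup_{D_\delta(a)}\phi,\qquad \sup_{y\in\C}\int k(x,y)^2\,\dd\sigma(x)\leq K,
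\end{equation}
where $K$ depends only on $\delta$ and on an upper bound for $|a|$.
\end{lemma}

\begin{proof}
For $0<r\leq\delta$, the component of $\Gamma$ through $a$ meets the circle $|z-a|=r$. Let $\vartheta(r)$ be the least angle in $[0,2\pi]$ for which $p(r)=a+r\ee^{\ii\vartheta(r)}$ lies in $\Gamma$. As $\Gamma$ is closed, $\vartheta$ is lower semicontinuous, so $p$ is measurable. Let $\sigma$ be the image under $p$ of the measure $\dd r/\delta$ on $(0,\delta]$. Since $|p(r)-y|\geq\big|r-|y-a|\big|$,
\[
\int\frac{\dd\sigma(x)}{|x-y|^{1/2}}\leq\frac1\delta\int_{-\delta/2}^{\delta/2}\frac{\dd r}{|r|^{1/2}}\leq\frac3{\sqrt\delta},\qquad y\in\C .
\]
Both claims follow, because $\log\frac1{|x-y|}\leq|x-y|^{-1/2}$, and $k(x,y)^2$ is at most a constant times $1+|x-y|^{-1/2}$ when $x$ stays in a bounded set.
\end{proof}

Take $r_0$ with $\Zcal\cup\Ccal\subset D_{r_0}$; it will be increased twice below. Set
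\[
L_j=\{r\ee^{\ii\theta_j};\ r\geq r_0\},\qquad W_j=\left\{r\ee^{\ii\theta};\ r\geq r_0,\ |\theta-\theta_j|<\frac\pi N\right\},\qquad G=D_{r_0}\cup\bigcup_{j=1}^NW_j .
\]
The open set $G$ is the plane slit along $N$ rays on which $\phi\to-\infty$, and it grows with $r_0$. To each $b\in\Ccal\sqcup\Theta$ we attach a point $x_b$, namely $x_c=c$ for $c\in\Ccal$ and $x_{\theta_j}=r_0\ee^{\ii\theta_j}$. Suppose that, for each block $B$, the set $\gamma_B$ is a connected finite union of compact analytic arcs containing $\{x_b;\ b\in B\}$. Then, directly from Definition~\ref{def:T},
\begin{equation}\label{eq:build}
\bigcup_{B\in\Bcal}\Big(\gamma_B\cup\bigcup_{\theta_j\in B}L_j\Big)\in\Tcal .
\end{equation}

\begin{lemma}\label{lem:apriori}
The supremum $E$ is finite. If $r_0$ is large enough, every $\Gamma\in\Tcal$ with $\I^\phi(\Gamma)\geq E-1$ lies in $G$, and carries a measure $\sigma\in\Mcal_1^\phi(\Gamma)$ for which $\I^\phi(\sigma)$ and $\sup_{\nu\in\Ecal}\langle\sigma,\nu\rangle$ are bounded above independently of $\Gamma$.
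\end{lemma}

\begin{proof}
In \eqref{eq:build}, take for the $\gamma_B$ polygonal lines in $\Omega$. On the resulting contour $\psi$ is bounded below, so $E>-\infty$ by \eqref{eq:sphere}.

Fix a real number $E_0<E-1$ and consider the contours with $\I^\phi(\Gamma)\geq E_0$. With $\delta=\delta_0$, the first bound in \eqref{eq:test} tends to $-\infty$ as $a\to\infty$ along the slits. So all these contours lie in $G$ once $r_0$ is large.

Each of them also meets the compact set $\Ccal\cup\partial D_{r_0}\subset\Omega$. This is clear if $\Ccal\neq\emptyset$. Otherwise some component joins two different sets $W_j$ within $G$, and must cross $\partial D_{r_0}$. Lemma~\ref{lem:test}, applied at a point of this compact set with a fixed small $\delta$, gives $\sigma$. The uniform bound on $\I^\phi(\sigma)\geq\I^\phi(\Gamma)$ shows that $E<+\infty$.
\end{proof}

\subsection{Finding a candidate measure}

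Choose $\Gamma_n\in\Tcal$ and $\mu_n\in\Mcal_1^\phi(\Gamma_n)$ with
\begin{equation}\label{eq:seq}
E-n^{-2}\leq\I^\phi(\Gamma_n)\leq\I^\phi(\mu_n)\leq E+n^{-2}.
\end{equation}
For $\nu\in\Mcal_1^\phi(\Gamma_n)$ and $0\leq s\leq1$, formula \eqref{eq:sphere} gives
\[
\I^\phi(\Gamma_n)\leq\I^\phi\big((1-s)\mu_n+s\nu\big)=(1-s)\I^\phi(\mu_n)+s\I^\phi(\nu)-s(1-s)\|\nu-\mu_n\|^2 .
\]
Taking $s=1/n$, we obtain the inequality on which the rest of the proof depends:
\begin{equation}\label{eq:key}
\left(1-\frac1n\right)\|\nu-\mu_n\|^2\leq\I^\phi(\nu)-E+\frac2n,\qquad \nu\in\Mcal_1^\phi(\Gamma_n).
\end{equation}

Apply it first to the measures $\sigma_n$ that Lemma~\ref{lem:apriori} provides on $\Gamma_n$. It shows that
\[
\langle\mu_n,\mu_n\rangle\leq\|\sigma_n-\mu_n\|^2+2\langle\sigma_n,\mu_n\rangle
\]
is bounded. Passing to a subsequence and renumbering preserves \eqref{eq:seq}, and hence \eqref{eq:key}. So we may assume that $\mu_n$ converges weakly on $\overline\C$ to a probability measure $\mu_0$. As $k$ is nonnegative and lower semicontinuous,
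\begin{equation}\label{eq:lsc}
\langle\mu_0,\mu_0\rangle\leq\liminf_{n\to\infty}\langle\mu_n,\mu_n\rangle<\infty .
\end{equation}
Thus $\mu_0\in\Ecal$. In particular, no mass has escaped to $\Zcal\cup\{\infty\}$.

\begin{proposition}\label{prop:critical}
The measure $\mu_0$ is critical.
\end{proposition}

\begin{proof}
Fix $h\in\Hcal$. For small real $t$, the map $z\mapsto z+th(z)$ is a diffeomorphism of $\C$ equal to the identity near $\Zcal\cup\Ccal\cup\{\infty\}$. Denote images under it by a superscript $t$. If $\Gamma\in\Tcal$, then $\Gamma^t\in\Tcal$, and $\nu\mapsto\nu^t$ is a bijection from $\Mcal_1^\phi(\Gamma)$ onto $\Mcal_1^\phi(\Gamma^t)$. By Taylor's formula,
\begin{align*}
\I^\phi(\nu^t)-\I^\phi(\nu)&=2\int\big(\phi(x+th(x))-\phi(x)\big)\,\dd\nu(x)-\iint\log\left|1+t\,\frac{h(x)-h(y)}{x-y}\right|\dd\nu(x)\,\dd\nu(y)\\
&=t\Re\D_h(\nu)+O(t^2),
\end{align*}
uniformly in $\nu$.

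Take $t=1/n$ with $n$ large. Since $\I^\phi(\Gamma_n^t)\leq E$, there is $\nu_n\in\Mcal_1^\phi(\Gamma_n)$ with $\I^\phi(\nu_n^t)\leq E+n^{-2}$. Hence
\[
E-n^{-2}\leq\I^\phi(\nu_n)\leq E-\frac1n\Re\D_h(\nu_n)+O(n^{-2}).
\]
Comparing the two ends gives $\limsup\Re\D_h(\nu_n)\leq0$. Also $\I^\phi(\nu_n)\to E$, because $\D_h$ is bounded. By \eqref{eq:key} and \eqref{eq:weak}, $\nu_n\to\mu_0$ weakly, and so $\Re\D_h(\mu_0)\leq0$. The same holds for $-h$ and $\pm\ii h$, whence $\D_h(\mu_0)=0$.
\end{proof}

Section~\ref{sec:critical} now applies to $\mu_0$. From here on, $u$ is the function \eqref{eq:u} for $\mu=\mu_0$ and $2\ell=E+\langle\mu_0,\mu_0\rangle$. With this constant, \eqref{eq:sphere} becomes
\begin{equation}\label{eq:identity}
\I^\phi(\nu)=E+\|\nu-\mu_0\|^2+2\int u\,\dd\nu,\qquad \nu\in\Mcal_1^\phi(\C).
\end{equation}
Since $u$ is continuous in $\Omega$, the set
\[
\Lambda=\{z\in\Omega;\ u(z)\geq0\}\cup\Zcal
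\]
is closed in $\C$.

\begin{proposition}\label{prop:limit}
If $a_n\in\Gamma_n$, then every accumulation point of $(a_n)$ in $\C$ lies in $\Lambda$. In particular, $\Ccal\subset\Lambda$.
\end{proposition}

\begin{proof}
We work along a subsequence for which $a_n\to a$, and we may assume $a\in\Omega$. Fix $0<\delta\leq\delta_0$ with $\overline{D_{2\delta}(a)}\subset\Omega$. For large $n$, let $\sigma_n$ be the measure of Lemma~\ref{lem:test} for $\Gamma_n$, $a_n$ and $\delta$. It is supported in $D_{2\delta}(a)$, and both bounds in \eqref{eq:test} are uniform in $n$. By \eqref{eq:key}, $\|\sigma_n-\mu_n\|$ is bounded. So \eqref{eq:key} and \eqref{eq:identity} give
\[
\|\sigma_n-\mu_n\|^2\leq\I^\phi(\sigma_n)-E+o(1)=\|\sigma_n-\mu_0\|^2+2\int u\,\dd\sigma_n+o(1).
\]
Expanding the squares,
\begin{equation}\label{eq:expand}
2\int u\,\dd\sigma_n\geq\langle\mu_n,\mu_n\rangle-\langle\mu_0,\mu_0\rangle-2\langle\sigma_n,\mu_n-\mu_0\rangle+o(1).
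\end{equation}
For $M>0$ let $k_M=\min(k,M)$. Then $0\leq k-k_M\leq k^2/M$, so by \eqref{eq:test}
\[
|\langle\sigma_n,\mu_n-\mu_0\rangle|\leq\sup_{x}\left|\int k_M(x,y)\,\dd(\mu_n-\mu_0)(y)\right|+\frac{2K}M .
\]
The supremum tends to zero as $n\to\infty$, because $k_M$ is uniformly continuous on $\overline\C\times\overline\C$. As $M$ is arbitrary, $\langle\sigma_n,\mu_n-\mu_0\rangle\to0$. Now \eqref{eq:lsc} and \eqref{eq:expand} give $\sup_{D_{2\delta}(a)}u\geq0$. Letting $\delta\to0$ yields $u(a)\geq0$.
\end{proof}

\subsection{Constructing the extremal contour}

We need the shape of $\Lambda$ near its own points and near infinity.

Each $a\in\Lambda$ is the center of a disc $|\tau|<\epsilon$, in some conformal coordinate $\tau$, in which $\Lambda$ is star-shaped about $a$. This is trivial if $u(a)>0$. If $u(a)=0$, it follows from \eqref{eq:local}, which shows that the sign of $u$ is constant on each open radius. Near a point of $\Zcal$, the function $u-\phi$ is harmonic by Proposition~\ref{prop:support}. So at $w_j$ the function $u$ tends to $+\infty$ or to $-\infty$, and $\Lambda$ is locally a disc or a single point. At $z_j$, it is the real part of a meromorphic function with a pole of order $m_j$, so $u=\Re\tau^{-m_j}$ in a suitable coordinate.

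Since $\supp\mu_0$ is compact, as $r\to\infty$ we have, uniformly in $\theta$,
\[
u(r\ee^{\ii\theta})=|\alpha|r^N\big(\cos N(\theta-\theta_j)+o(1)\big),\qquad \partial_\theta u(r\ee^{\ii\theta})=-N|\alpha|r^N\big(\sin N(\theta-\theta_j)+o(1)\big).
\]
For large $r$, then, $u$ is positive for $|\theta-\theta_j|\leq\frac\pi{4N}$, negative for $\frac{3\pi}{4N}\leq|\theta-\theta_j|\leq\frac\pi N$, and strictly monotone in $\theta$ on the two intervals in between. So $\Lambda\cap W_j$ meets each large circle $\partial D_r$ in a single arc, which contains $r\ee^{\ii\theta_j}$. Increasing $r_0$ for the last time, we obtain
\begin{equation}\label{eq:far}
\Lambda\subset G,\qquad L_j\subset\Lambda,\qquad \Lambda\cap W_j\ \text{ is connected},\qquad 1\leq j\leq N .
\end{equation}
In particular, all the points $x_b$ lie in $\Lambda$.

\begin{lemma}\label{lem:connect}
If $b$ and $b'$ belong to the same block, then $x_b$ and $x_{b'}$ are joined in $\Lambda$ by a finite chain of compact analytic arcs.
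\end{lemma}

\begin{proof}
Let $\Lambda_1$ be the set of points that can be joined to $x_b$ in this way, $x_b$ included, and let $\Lambda_2=\Lambda\setminus\Lambda_1$. As $\Lambda$ is locally star-shaped, both sets are relatively open in $\Lambda$, and hence closed in $\C$. Suppose that $x_{b'}\in\Lambda_2$.

Let $Y_i$ be the union of $\Lambda_i$ and of those $W_j$ that meet it. By \eqref{eq:far}, each $W_j$ meets exactly one of $\Lambda_1$ and $\Lambda_2$. So $Y_1$ and $Y_2$ are disjoint and relatively closed in $G$, and they have disjoint open neighborhoods $O_1,O_2\subset G$.

A component of $\Gamma_n$ reaches both $b$ and $b'$, so it meets both $Y_1$ and $Y_2$. Being connected, it contains a point $a_n\notin O_1\cup O_2$. Since $\Gamma_n\subset G$ by Lemma~\ref{lem:apriori}, and $O_1\cup O_2$ contains every $W_j$, we have $a_n\in D_{r_0}$. Thus $(a_n)$ has a finite accumulation point outside $O_1\cup O_2\supset\Lambda$. This contradicts Proposition~\ref{prop:limit}.
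\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:connect}, the sets $\gamma_B$ in \eqref{eq:build} can be chosen inside $\Lambda$. This gives a contour $\Gamma_0\in\Tcal$ that lies in $\Lambda$ and satisfies (1).

We claim that every $\Gamma\in\Tcal$ with $\Gamma\subset\Lambda$ has energy $E$ and has $\mu_0$ as its unique equilibrium measure. Measures of finite energy do not charge $\Zcal$, so for $\nu\in\Mcal_1^\phi(\Gamma)$ the last two terms of \eqref{eq:identity} are nonnegative. Hence $\I^\phi(\Gamma)\geq E$, and equality holds by the definition of $E$. For a minimizing sequence $(\nu_n)$ on $\Gamma$ it follows that
\[
\|\nu_n-\mu_0\|\to0,\qquad \int u\,\dd\nu_n\to0 .
\]
So $\nu_n\to\mu_0$ weakly and $\supp\mu_0\subset\Gamma$. As this support is compact in $\Omega$, we have $\mu_0\in\Mcal_1^\phi(\Gamma)$. Choose $\chi\in C_c(\Omega)$ with $0\leq\chi\leq1$ and $\chi=1$ on $\supp\mu_0$. Then
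\[
0\leq\int u\,\dd\mu_0=\lim_{n\to\infty}\int\chi u\,\dd\nu_n\leq\lim_{n\to\infty}\int u\,\dd\nu_n=0 .
\]
Therefore $u=0$ on $\supp\mu_0$, and $\I^\phi(\mu_0)=E$ by \eqref{eq:identity}. Any minimizer $\nu$ on $\Gamma$ has $\|\nu-\mu_0\|=0$, so $\nu=\mu_0$. This proves the claim.

Statements (2) and (3) now follow from Lemmas~\ref{lem:R} and~\ref{lem:local} and Proposition~\ref{prop:support}, once closed trajectories are excluded from the support. Suppose that $\supp\mu_0$ contains a Jordan curve $\gamma$, and pick $a\in\gamma\setminus\Ccal$ with $R(a)\neq0$. By Lemma~\ref{lem:local}, $u=-|\Re\tau|$ near $a$, so the sets $\gamma\subset\Gamma_0\subset\Lambda$ coincide near $a$. Delete from $\Gamma_0$ a short open subarc of $\gamma$ around $a$. Its endpoints remain joined by the rest of $\gamma$, so what is left is again a member of $\Tcal$ contained in $\Lambda$. By the claim it contains $\supp\mu_0$. But it misses $a$, a contradiction.
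\end{proof}

\begin{remark}
Statements (2) and (3) hold for every solution $\Gamma$ of the max-min problem. To see this, take $\Gamma_n=\Gamma$ in \eqref{eq:seq}. Then $\Gamma\subset\Lambda$ by Proposition~\ref{prop:limit}, and the claim above shows that $\mu_0$ is its equilibrium measure. The S-property is also immediate: near a regular point of the support $u=-|\Re\tau|$, so the two normal derivatives of $u$ agree.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} V.~Alves and G.~L.~F. Silva, The Pólya-Tchebotarev problem with semiclassical external fields, arXiv:2403.00719.

\bibitem{Ber} M.~Bertola, Boutroux curves with external field: equilibrium measures without a variational problem, \emph{Anal. Math. Phys.} 1 (2011), 167--211.

\bibitem{BGK} M.~Bertola, A.~Groot and A.~B.~J. Kuijlaars, Critical measures on higher genus Riemann surfaces, arXiv:2207.02068.

\bibitem{BBB} J.-E. Bj\"ork, J.~Borcea and R.~B{\o}gvad, Subharmonic configurations and algebraic Cauchy transforms of probability measures, arXiv:0912.4650.

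\bibitem{Eke} I.~Ekeland, On the variational principle, \emph{J. Math. Anal. Appl.} 47 (1974), 324--353.

\bibitem{GR} A.~A. Gonchar and E.~A. Rakhmanov, Equilibrium distributions and the rate of rational approximation of analytic functions, \emph{Mat. Sb.} 134(176) (1987), 306--352.

\bibitem{HK} A.~Hardy and A.~B.~J. Kuijlaars, Weakly admissible vector equilibrium problems, \emph{J. Approx. Theory} 164 (2012), 854--868.

\bibitem{KK} S.~Kalmykov and L.~V. Kovalev, Hausdorff continuity of logarithmic and Riesz capacities, arXiv:2611.20215.

\bibitem{KR} S.~Kamvissis and E.~A. Rakhmanov, Existence and regularity for an energy maximization problem in two dimensions, \emph{J. Math. Phys.} 46 (2005), 083505.

\bibitem{KS} A.~B.~J. Kuijlaars and G.~L.~F. Silva, S-curves in polynomial external fields, \emph{J. Approx. Theory} 191 (2015), 1--37.

\bibitem{MFR} A.~Martínez-Finkelshtein and E.~A. Rakhmanov, Critical measures, quadratic differentials, and weak limits of zeros of Stieltjes polynomials, \emph{Comm. Math. Phys.} 302 (2011), 53--111.

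\bibitem{Rak} E.~A. Rakhmanov, Orthogonal polynomials and $S$-curves, \emph{Contemp. Math.} 578 (2012), 195--239.

\bibitem{Ran} T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{Rod} R.~Rodiac, Regularity properties of stationary harmonic functions whose Laplacian is a Radon measure, arXiv:1504.07457.

\bibitem{ST} E.~B. Saff and V.~Totik, \emph{Logarithmic Potentials with External Fields}, Springer, 1997.

\bibitem{Sch} R.~Schoen, Analytic aspects of the harmonic map problem, in \emph{Seminar on Nonlinear Partial Differential Equations}, MSRI Publ. 2, Springer, 1984, 321--358.

\bibitem{Stahl} H.~Stahl, Orthogonal polynomials with complex-valued weight function I, II, \emph{Constr. Approx.} 2 (1986), 225--240, 241--251.

\end{thebibliography}

\end{document}
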